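\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{A short proof of the existence of dense orbits for scale-invariant solutions of the 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suleiman recently proved that, for $m\ge4$, the 2D Euler system for scale-invariant $m$-fold symmetric vorticities,
\[
\partial_tg+2G\partial_\theta g=0,\qquad 4G+\partial_{\theta\theta}G=g,
\]
has a forward orbit which accumulates at every odd, $m$-fold symmetric profile $h$ with $h\sin(m\theta)\ge0$ and $|h|\le1$. We give a short proof, which also covers $m=3$. One application of the Schauder--Tychonoff theorem produces a solution in which each of countably many blocks of particles carries a prescribed profile at a prescribed time. If the profiles are strictly positive, the blocks and times can be chosen in advance so that each block fills almost the whole fundamental interval at its time. No decay rates or long-time stability estimates are needed.
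\end{abstract}

\section{Introduction}
Solutions of the 2D Euler equations whose vorticity depends only on time and the polar angle are described by the transport equation
\begin{equation}\label{eq:transport}
\partial_tg+2G\partial_\theta g=0,\qquad g(0,\theta)=g_0(\theta)
\end{equation}
on $\Ss^1=\mathbb R/2\pi\mathbb Z$, coupled to
\begin{equation}\label{eq:BS}
4G+\partial_{\theta\theta}G=g,\qquad \int_{-\pi}^{\pi}G(t,\theta)e^{\pm2i\theta}\dd\theta=0.
\end{equation}
We write $L^p_m(\Ss^1)$ for the $\frac{2\pi}{m}$-periodic elements of $L^p(\Ss^1)$, and $L^\infty_{m,\mathrm{odd}}(\Ss^1)$ for the odd elements of $L^\infty_m(\Ss^1)$. By a theorem of Elgindi and Jeong \cite{EJ} (see also \cite[Section 2]{EMS}), for $m\ge3$ and $g_0\in L^\infty_m(\Ss^1)$ there is exactly one bounded weak solution $g\in C([0,\infty);L^1_m(\Ss^1))$. We need this only to speak of \emph{the} orbit of $g_0$. Its limit set $\omega_+(g_0)$, in a given topology, consists of all limits of sequences $g(t_n)$ with $t_n\to\infty$.

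We give a new proof of the following theorem, which for $m\ge4$ is due to Suleiman \cite{S}.

\begin{theorem}\label{thm:main}
For every $m\ge3$ there is $g_0\in L^\infty_{m,\mathrm{odd}}(\Ss^1)$ with $\|g_0\|_{L^\infty}=1$ and
\[
\omega_+(g_0)=S:=\{h\in L^\infty_{m,\mathrm{odd}}(\Ss^1):\ h\sin(m\theta)\ge0\text{ and }\|h\|_{L^\infty}\le1\},
\]
both in the weak$^*$ topology of $L^\infty(\Ss^1)$ and in the norm topology of $L^1(\Ss^1)$.
\end{theorem}

\subsection{Historical remarks}
The system \eqref{eq:transport}--\eqref{eq:BS} comes from \cite{EJ}. It is one of the few settings in which the long-time behavior of 2D Euler flows can be studied far from equilibrium; see \cite{DE} for a survey of the general problem. Elgindi, Murray and Said \cite{EMS} proved, for $m\ge4$, that data with one-sided limits at every point relax to profiles with finitely many jumps. Cao, Fan and Qin \cite{CFQ} obtained relaxation results for $m=3$. Suleiman's theorem shows that relaxation can fail completely for data which are only bounded.

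The argument of \cite{S}, the only earlier proof known to us, adds step functions to the datum one at a time. It rests on sharp asymptotics for the ODEs of their jump points, weighted stability estimates for the interaction of two step functions, and a bootstrap. From \cite{S} we keep the reduction to an interval, the use of the sign of the Green's function, and the idea of storing the targets near the repelling endpoint. We use none of its lemmas. In exchange, our datum is less explicit, and we do not recover the decay rates proved there.

The remaining ingredients also have precedents. For first-order equations with a prescribed velocity, dense orbits generated by a repelling endpoint go back to Lasota \cite{L}. Constructing Euler flows by freezing the velocity and applying Schauder's theorem is classical \cite{K}, and Hou, Qin, Song and Zhang \cite{HQSZ} recently used a weak$^*$ Lagrangian version of this scheme to find self-similar solutions. Our use of a background flow to flush out the old vorticity is in the spirit of Coron's return method \cite{C}.

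\subsection{Idea of the construction}
Fix $m\ge3$ and put $\ell=\frac\pi m$ and $I=[0,\ell]$. Restriction to $I$ identifies $S$ with $\{h\in L^\infty(I):0\le h\le1\}$. Solving $4G+\partial_{\theta\theta}G=g$ on $I$ with $G(0)=G(\ell)=0$ gives
\begin{equation}\label{eq:kernel}
2G(\theta)=-\int_Ik(\theta,\zeta)g(\zeta)\dd\zeta,\qquad
k(\theta,\zeta)=\frac{\sin(2\min\{\theta,\zeta\})\,\sin(2\ell-2\max\{\theta,\zeta\})}{\sin2\ell}.
\end{equation}
The kernel $k$ is continuous, vanishes for $\theta\in\{0,\ell\}$, and is Lipschitz in $\theta$ with constant $2/\sin2\ell$. It is positive on $(0,\ell)^2$ because $2\ell<\pi$. The construction uses no other property of $k$.

Cut $[0,\ell)$ into blocks $[a_j,a_{j+1})$ accumulating at $\ell$. We want the $j$-th block to be stretched over most of $I$ at some time $t_j$, and to carry a target profile $h_j$ at that time. If $\Phi_t$ is the flow, the second requirement reads
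\[
g_0=h_j\circ\Phi_{t_j}\quad\text{on }[a_j,a_{j+1}),\qquad j=1,2,\dots
\]
Since $\Phi$ depends on $g_0$, this is a fixed point problem. We solve it exactly, for all $j$ at once, in Section~\ref{sec:aux}, so there are no interaction errors to estimate.

For the first requirement we must control the flow of a solution about which we know very little. We therefore take targets with $h_j\ge\ve_j>0$, where $\ve_j\downarrow0$; this does not affect density. A lower bound on the vorticity is preserved by transport, and by \eqref{eq:kernel} it forces particles to move left at a definite speed.

\section{Evolution of trajectories}
Let
\[
\C=\{f\in L^\infty((0,\infty)\times I):0\le f\le1\},\qquad
u_f(t,\theta)=-\int_Ik(\theta,\zeta)f(t,\zeta)\dd\zeta\quad(f\in\C).
\]
The field $u_f$ is bounded, measurable in $t$, non-positive, zero at $\theta=0$ and $\theta=\ell$, and Lipschitz in $\theta$ with constant $\Lambda:=2\ell/\sin2\ell$. Hence through each point $(t,\theta)$ there passes a unique trajectory $x:[0,\infty)\to I$,
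\begin{equation}\label{eq:traj}
x(s)=\theta+\int_t^su_f(r,x(r))\dd r,
\end{equation}
and it is non-increasing. The flow maps $\Phi^f_t:x(0)\mapsto x(t)$ are increasing homeomorphisms of $I$. They and their inverses are Lipschitz with constant $e^{\Lambda t}$, and are locally Lipschitz in $t$.

We call $g\in\C$ a \emph{reduced solution} if it is transported by its own flow, that is,
\begin{equation}\label{eq:reduced}
g(t)=g_0\circ(\Phi^g_t)^{-1}\quad\text{for all }t\ge0,
\end{equation}
for some Borel function $g_0:I\to[0,1]$. The odd $2\ell$-periodic extension of a reduced solution is the solution of \eqref{eq:transport}--\eqref{eq:BS} with the extended datum. To see this, extend $G=\frac12u_g$ in the same way. Since $G$ vanishes at $0$ and $\ell$, its extension is $C^1$ in $\theta$ and solves $4G+\partial_{\theta\theta}G=g$ on $\Ss^1$. Its frequencies are multiples of $m$, so \eqref{eq:BS} holds. By symmetry, \eqref{eq:reduced} holds on $\Ss^1$ with the flow of $2G$. This is the usual formula by characteristics for a Lipschitz velocity, so $g$ is a weak solution of \eqref{eq:transport} and belongs to $C([0,\infty);L^1)$.

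We need two facts about trajectories. Neither requires $f$ to be a solution.

\begin{lemma}\label{lem:cont}
Suppose that $f_n\to f$ weak$^*$ in $\C$, and let $x_n$ and $x$ be the trajectories of $u_{f_n}$ and $u_f$ through the same point $(t,\theta)$. Then $x_n(s)\to x(s)$ for every $s\ge0$.
\end{lemma}

\begin{proof}
Adding and subtracting $u_{f_n}(r,x(r))$ in \eqref{eq:traj} gives
\[
|x_n(s)-x(s)|\le\Lambda\left|\int_t^s|x_n(r)-x(r)|\dd r\right|
+\left|\int_t^s\!\!\int_Ik(x(r),\zeta)\,(f_n-f)(r,\zeta)\dd\zeta\dd r\right|.
\]
The last term tends to zero by weak$^*$ convergence. Since $|x_n-x|\le\ell$, Fatou's lemma shows that $d(s):=\limsup_n|x_n(s)-x(s)|$ satisfies $d(s)\le\Lambda|\int_t^sd(r)\dd r|$. By Gr\"onwall's inequality, $d\equiv0$.
\end{proof}

\begin{lemma}\label{lem:stretch}
Given $0\le a<\ell$ and $0<\ve\le\ell/2$, there are $T\ge1/\ve$ and $b\in(a,\ell)$ such that, for every $f\in\C$,
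\begin{enumerate}
\item[\textup{(i)}] $\Phi^f_t(b)\ge\ell-\ve$ for $0\le t\le T$;
\item[\textup{(ii)}] if $f\ge\ve$ on $(0,T)\times(0,\ell/2)$, then $\Phi^f_T(a)<\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\theta\mapsto\int_0^{\ell/2}k(\theta,\zeta)\dd\zeta$ is continuous and positive on $(0,\ell)$, so it is at least some $c>0$ on the (possibly empty) interval $[\ve,a]$. Choose $T\ge1/\ve$ with $c\ve T\ge\ell$, and then $b\in(a,\ell)$ with $e^{\Lambda T}(\ell-b)\le\ve$.

Since $\Phi^f_t(\ell)=\ell$, the Lipschitz bound on $\Phi^f_t$ gives (i). If (ii) failed, the non-increasing trajectory $\Phi^f_t(a)$ would stay in $[\ve,a]$ for $0\le t\le T$. There $u_f\le-c\ve$, so $\Phi^f_T(a)\le a-c\ve T<0$, which is impossible.
\end{proof}

\section{An auxiliary fixed point problem}\label{sec:aux}
The initial value problem prescribes the vorticity of all particles at the same time. We need a variant of it.

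\begin{question}
Divide the particles into blocks, and assign a time and a profile to each block. Is there a solution in which every block carries its profile at its time?
\end{question}

The answer is yes, with no condition on the times.

\begin{proposition}\label{prop:fixed}
Let $0=a_1<a_2<\cdots$ tend to $\ell$, let $t_j\ge0$, and let $h_j:I\to[0,1]$ be continuous. There is a reduced solution $g$ whose datum satisfies
\begin{equation}\label{eq:blocks}
g_0=h_j\circ\Phi^g_{t_j}\quad\text{on }[a_j,a_{j+1}),\qquad j=1,2,\dots
\end{equation}
\end{proposition}

\begin{proof}
The Schauder--Tychonoff theorem \cite{T} states that a continuous map of a non-empty compact convex subset of a Hausdorff locally convex space into itself has a fixed point. We apply it to the convex set $\C$ with the weak$^*$ topology. This set is compact by the Banach--Alaoglu theorem, and metrizable because $L^1((0,\infty)\times I)$ is separable.

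For $f\in\C$ define a Borel function $g_0^f:I\to[0,1]$ by
\[
g_0^f=h_j\circ\Phi^f_{t_j}\quad\text{on }[a_j,a_{j+1}),\qquad g_0^f(\ell)=0,
\]
and put $F[f](t)=g_0^f\circ(\Phi^f_t)^{-1}$. Then $F$ maps $\C$ into $\C$. In terms of the trajectory $x$ of $u_f$ through $(t,\theta)$,
\[
F[f](t,\theta)=h_j(x(t_j))\quad\text{whenever }x(0)\in[a_j,a_{j+1}).
\]

To check continuity, let $f_n\to f$ weak$^*$ in $\C$, and let $x_n$ be the trajectory of $u_{f_n}$ through $(t,\theta)$. For each $t$ and all but countably many $\theta$, the point $x(0)$ lies in one of the open intervals $(a_j,a_{j+1})$. By Lemma~\ref{lem:cont}, $x_n(0)$ lies in the same interval for large $n$, and then
\[
F[f_n](t,\theta)=h_j(x_n(t_j))\longrightarrow h_j(x(t_j))=F[f](t,\theta).
\]
Thus $F[f_n]\to F[f]$ almost everywhere, and hence weak$^*$ by dominated convergence.

So there is $f\in\C$ with $F[f]=f$ almost everywhere. The function $g=F[f]$ has the same flow as $f$, and therefore satisfies \eqref{eq:reduced} and \eqref{eq:blocks} with $g_0=g_0^f$.
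\end{proof}

\section{Construction of $g_0$}

\subsection{A sequence of targets}
Put $\ve_j=2^{-j}\ell$, so that $\ve_j\le\ell/2<1$ for $j\ge1$.

\begin{lemma}\label{lem:targets}
Let $h_j:I\to[\ve_j,1]$ be continuous, $j=1,2,\dots$ There are a reduced solution $g$ and times $t_j\to\infty$ such that
\[
g(t_j)=h_j\quad\text{on }(\ve_j,\ell-\ve_j),\qquad j=1,2,\dots
\]
\end{lemma}

\begin{proof}
Set $a_1=0$. Given $a_j$, apply Lemma~\ref{lem:stretch} with $(a,\ve)=(a_j,\ve_j)$, and set $t_j=T$ and $a_{j+1}=b$. Then $t_j\to\infty$, and $a_j$ increases to $\ell$ by (i) at $t=0$. Let $g$ be given by Proposition~\ref{prop:fixed}, and write $\Phi=\Phi^g$.

Fix $j$. Since $h_1,\dots,h_j\ge\ve_j$, \eqref{eq:blocks} gives $g_0\ge\ve_j$ on $[0,a_{j+1})$. Hence $g(t)\ge\ve_j$ on $[0,\Phi_t(a_{j+1}))$. By (i), this interval contains $(0,\ell/2)$ for all $t\le t_j$, so (ii) applies with $f=g$. Together, (i) and (ii) give
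\[
\Phi_{t_j}(a_j)<\ve_j,\qquad \Phi_{t_j}(a_{j+1})\ge\ell-\ve_j.
\]
By \eqref{eq:reduced} and \eqref{eq:blocks}, $g(t_j)=h_j$ between these two points.
\end{proof}

\subsection{Proof of the main theorem}
Choose a countable family of continuous functions $I\to[0,1]$ which is $L^1$-dense in $\{h\in L^\infty(I):0\le h\le1\}$. List it as $p_1,p_2,\dots$, with every member repeated infinitely often. Lemma~\ref{lem:targets}, applied to $h_j=\max\{p_j,\ve_j\}$, gives a reduced solution $g$ and times $t_j\to\infty$ with
\[
\|g(t_j)-p_j\|_{L^1(I)}\le(2+\ell)\ve_j\longrightarrow0.
\]
Extend $g$ to an odd $2\ell$-periodic solution of \eqref{eq:transport}--\eqref{eq:BS}.

Given $h\in S$, choose $j_n\to\infty$ with $p_{j_n}\to h$ in $L^1(I)$. Then $g(t_{j_n})\to h$ in $L^1(\Ss^1)$, and also weak$^*$ because $|g|\le1$. Thus $S\subset\omega_+(g_0)$ in both topologies. Conversely, $g(t)\in S$ for all $t$ and $S$ is closed in both topologies, so $\omega_+(g_0)=S$. Finally, $\|g(t)\|_{L^\infty}=\|g_0\|_{L^\infty}\le1$ by \eqref{eq:reduced}, and $\omega_+(g_0)$ contains $\operatorname{sgn}\sin(m\theta)$. Hence $\|g_0\|_{L^\infty}=1$, and Theorem~\ref{thm:main} is proved. \qed

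\end{document}
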